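\documentclass[prl,reprint,twocolumn,aps,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,bbm,hyperref}
\newcommand{\ket}[1]{\vert #1 \rangle}
\newcommand{\bra}[1]{\langle #1 \vert}
\newcommand{\proj}[1]{\vert #1 \rangle\langle #1 \vert}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\lr}{\leftrightarrow}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\newcommand{\sectionprl}[1]{{\par\it#1.---}}

\begin{document}

\title{Optimal Homogeneous Verification of Bipartite Pure States
and the Limits of LOCC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Hayashi [Phys. Rev. A 100, 032315 (2019)] showed that local operations and
classical communication (LOCC) verify a two-qubit pure state as efficiently as separable
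measurements do. Their optimal strategy is homogeneous: the passing probability depends
only on the fidelity. Does this equality persist in higher dimensions? We show that it does
for homogeneous strategies and fails for general ones. (i) For every bipartite pure state we
construct a three-step LOCC strategy that is optimal among homogeneous separable strategies.
Its spectral gap is $1/(1+s_0s_1)$, where $s_0,s_1$ are the two largest Schmidt coefficients.
(ii) No separable strategy has a gap more than $25/24$ times as large, and this constant is
sharp. Our strategy is optimal among all strategies exactly when the nonzero Schmidt
coefficients after the first are equal. (iii) In every local dimension $d\ge3$ there is an
open set of states that separable measurements verify strictly more efficiently than LOCC,
even with unboundedly many rounds.
\end{abstract}

\maketitle

\sectionprl{Introduction}A source of entangled states has to be tested before it is used,
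and distant users can test it only by local measurements. State verification asks how few
copies such a test needs~\cite{PLM,ZHgeneral}. For bipartite targets and unrestricted LOCC,
the answer is known for maximally entangled states~\cite{HMT,ZHmes} and for two-qubit
states~\cite{WH}. In both cases it equals the answer for the larger class of separable
measurements. For general bipartite states the one-way problem is solved~\cite{YSG,LHZ},
but the known two-way strategies fall short of the separable ones~\cite{WLZ}.

Here we treat bipartite pure states of any dimension. We first give an LOCC implementation
of the optimal homogeneous separable strategy. We then determine when, and by how much in
the worst case, inhomogeneous strategies improve on it. Finally we show that from two
qutrits onward the best separable strategy can lie out of reach of LOCC.

We use the following notation. A test is a measurement $\{T,\1-T\}$, where $T$ stands for
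passing. We write $\cT_\lr$ for the set of $T$ realized by finite LOCC protocols,
$\overline{\cT}_\lr$ for its closure, and $\cT_\sep$ for the set of $T$ such that both $T$
and $\1-T$ are separable. Thus $\cT_\lr\subseteq\overline{\cT}_\lr\subseteq\cT_\sep$.
Indices run from $0$ to $d-1$. The standard basis vectors of $\mathbb R^d$ are $e_j$, the
indicator vector of a set $J$ of indices is $1_J$, and $I$ is the $d\times d$ identity.
For a $d\times d$ matrix $R$ we put
\begin{equation*}
\widehat R=\sum_{i,j}R_{ij}\ket{ii}\bra{jj},\quad
\Omega[R]=\widehat R+\sum_{i\ne j}R_{ij}\proj{ij}.
\end{equation*}

\sectionprl{Bipartite pure state verification}Alice and Bob wish to verify the state
\begin{equation}
\ket\Psi=\sum_{j=0}^{d-1}s_j\ket{jj},\quad s_0\ge\dots\ge s_{d-1}>0,
\end{equation}
where $d\ge2$ and $s=(s_j)$ is a unit vector. We take both local dimensions to be $d$, since
larger local spaces do not change the optimal efficiency~\cite[Prop.~6]{WLZ}.

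A strategy is a test $\Omega$, possibly a random mixture of tests, with
$\Omega\ket\Psi=\ket\Psi$. Let $\beta(\Omega)$ be its second largest eigenvalue, so that
$1-\beta(\Omega)$ is its spectral gap. A state of infidelity at least $\epsilon$ passes with
probability at most $1-[1-\beta(\Omega)]\epsilon$. For small $\epsilon$, confidence
$1-\delta$ therefore takes~\cite{PLM}
\begin{equation}\label{eq:N}
N\approx\frac{\ln\delta^{-1}}{[1-\beta(\Omega)]\,\epsilon}
\end{equation}
tests. We denote by $\beta_\lr$ and $\beta_\sep$ the minima of $\beta(\Omega)$ over
strategies in $\overline{\cT}_\lr$ and $\cT_\sep$. Every LOCC strategy that we construct
lies in $\cT_\lr$ itself.

A strategy is \emph{homogeneous} if $\Omega=\proj\Psi+\beta(\1-\proj\Psi)$. Its passing
probability is an affine function of the fidelity, so it also serves for fidelity
estimation~\cite{ZHgeneral}. The value
\begin{equation}\label{eq:star}
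\beta^\ast=\frac{c}{1+c},\qquad c=s_0s_1,
\end{equation}
plays a central role. For $d=2$, Wang and Hayashi~\cite{WH} proved
$\beta_\lr=\beta_\sep=\beta^\ast$, with a homogeneous optimal strategy. For general $d$,
Li, Han, and Zhu~\cite{LHZ} and Yu, Shang, and G\"uhne~\cite{YSG} constructed two-way
strategies with second eigenvalue
\begin{equation}\label{eq:old}
\beta_{\mathrm{prev}}=\frac{s_0^2+s_1^2}{2+s_0^2+s_1^2},
\end{equation}
which can be made homogeneous~\cite{LHZ}. For $d\le10$, numerical optimization over mixtures
of one-way strategies was reported to improve the efficiency by at most $4\%$~\cite{YSG}.
Wu, Li, and Zhu~\cite[Prop.~8]{WLZ} recently collected the best known bounds. The optimal
homogeneous separable strategy has second eigenvalue $\beta^\ast$, a fact related to the
random robustness of entanglement~\cite{VT,ZHmes}. The homogeneous LOCC optimum was only
known to lie between $\beta^\ast$ and $\beta_{\mathrm{prev}}$, which differ whenever
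$s_0>s_1$. For general strategies their bounds are
\begin{equation*}
\frac{(\sum_js_j)^2-1}{d^2-1}\le\beta_\sep\le\beta_\lr\le\beta_{\mathrm{prev}}.
\end{equation*}

For $d\ge3$, three questions remain. Can LOCC reach $\beta^\ast$? Are homogeneous strategies
still optimal? Is $\beta_\lr=\beta_\sep$? We answer them in this order.

Our lower bounds rest on two elementary constraints. Given a strategy $\Omega$, set
$R_{ij}=\bra{ii}\Omega\ket{jj}$ and, for $i\neq j$, $w_{ij}=\bra{ij}\Omega\ket{ij}$.
Let $Q=R-ss^T$ and $P=I-ss^T$. If $\Omega\in\cT_\sep$ and $\beta(\Omega)\le\beta$, then
\begin{align}
&0\le Q\le\beta P,\qquad w_{ij}\le\beta,\label{eq:Q}\\
&|R_{ij}|\le\sqrt{w_{ij}w_{ji}}\le\beta\qquad(i\ne j).\label{eq:ppt}
\end{align}
The first line follows from $0\le\Omega-\proj\Psi\le\beta(\1-\proj\Psi)$. The second follows
from positivity of the partial transpose of $\Omega$ on the span of $\ket{ij}$ and
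$\ket{ji}$.

\sectionprl{Strategy using two-way LOCC measurements}We first turn a matrix decomposition
into a protocol, and then choose the decomposition. The three-step layout is due to Owari
and Hayashi~\cite{OH,HO} and also underlies Ref.~\cite{WH}. Averaging over phases is used as
in Refs.~\cite{YSG,LHZ}. The new ingredient is the choice of Alice's first measurement.

Suppose that $R=\sum_z zz^T$ is a finite sum over nonzero vectors with nonnegative entries,
and that $Rs=s$. The operators
\begin{equation}\label{eq:M}
M_z=(s^Tz)\sum_j\frac{z_j}{s_j}\proj j
\end{equation}
form a measurement, because the $j$th diagonal entry of their sum is $(Rs)_j/s_j=1$.
The protocol is as follows.
\begin{enumerate}
\item Alice measures with Kraus operators $\sqrt{M_z}$ and sends the outcome $z$ to Bob.
Let $J$ be the support of $z$. The target becomes $\sum_{j\in J}t_j\ket{jj}$, where
$t_j=\sqrt{s_jz_j/s^Tz}$.
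\item Bob takes the Fourier basis of $\mathrm{span}\{\ket j:j\in J\}$ and applies to it a
diagonal unitary whose entries are independent, uniformly random cube roots of unity.
He completes the basis with the vectors $\ket j$, $j\notin J$, measures in it, and reports
the vector found.
\item If Bob found $|J|^{-1/2}\sum_{j\in J}\chi_j\ket j$, where $|\chi_j|=1$, Alice tests
whether her state is $\sum_{j\in J}t_j\bar\chi_j\ket j$ and accepts if it is. If Bob found
$\ket j$ with $j\notin J$, she rejects.
\end{enumerate}
Since $\sqrt{M_z}\,t_i\ket i=z_i\ket i$, an accepting branch contributes the operator
$\proj\phi$ with $\ket\phi=|J|^{-1/2}\sum_{i,j\in J}z_i\bar\chi_i\chi_j\ket{ij}$.
The average of $\bar\chi_i\chi_j\chi_k\bar\chi_l$ is $1$ if $(i,k)=(j,l)$ or $(i,j)=(k,l)$,
and is $0$ otherwise. Summing over Bob's $|J|$ outcomes, we find that the outcome $z$
contributes
\begin{equation}\label{eq:branch}
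\widehat{zz^T}+\sum_{i,j\in J,\ i\ne j}z_i^2\proj{ij}.
\end{equation}
If $z$ is constant on its support, this equals $\Omega[zz^T]$. Hence \emph{$\Omega[R]$ is a
three-step LOCC strategy whenever}
\begin{equation}\label{eq:cone}
R=\sum_J\mu_J1_J1_J^T,\qquad\mu_J\ge0,\qquad Rs=s.
\end{equation}

We apply this to the matrix
\begin{equation*}
R^\ast=ss^T+\beta^\ast P=\frac{ss^T+cI}{1+c}.
\end{equation*}
For $p\in\mathbb R^d$, let $\pi_p(J)=\prod_{j\in J}p_j\prod_{j\notin J}(1-p_j)$.
The sum of $\pi_p(J)$ over all $J$ containing a given set $K$ is $\prod_{j\in K}p_j$, so
\begin{equation}\label{eq:bern}
\sum_J\pi_p(J)1_J1_J^T=pp^T+\diag(p_j-p_j^2).
\end{equation}
Take $p=s/s_0$. Then $\pi_p$ is the law of a random set that contains each $j$ independently
with probability $s_j/s_0$, and
\begin{align}
(1+c)R^\ast={}&s_0^2\sum_J\pi_{s/s_0}(J)1_J1_J^T\nonumber\\
&+\sum_j\bigl[s_0(s_1-s_j)+s_j^2\bigr]e_je_j^T.\label{eq:decomp}
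\end{align}
The bracket equals $c$ for $j=0$ and is at least $s_j^2$ for $j\ge1$. So $R^\ast$ has the
form~\eqref{eq:cone}. Its off-diagonal entries satisfy
$R^\ast_{ij}=s_is_j/(1+c)\le\beta^\ast$, and therefore $\beta(\Omega[R^\ast])=\beta^\ast$.

To make the strategy homogeneous we accept some mismatched outcomes at random, as in
Ref.~\cite{LHZ}. When Bob finds $j\notin J$, Alice now measures in the Schmidt basis.
The event that this happens and she finds $i\neq j$ has measurement operator
$a_{ij}\proj{ij}$, where
\begin{equation*}
a_{ij}=\sum_{J\ni i,\ J\not\ni j}\mu_J\frac{s^T1_J}{s_i}
\ge R^\ast_{ii}-R^\ast_{ij}>\beta^\ast-R^\ast_{ij}\ge0.
\end{equation*}
She accepts this event with probability $(\beta^\ast-R^\ast_{ij})/a_{ij}$. This raises every
$w_{ij}$ to $\beta^\ast$ and proves our first result: \emph{for every bipartite pure state,
the strategy}
\begin{equation}\label{eq:main}
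\Omega_\lr=\proj\Psi+\frac{s_0s_1}{1+s_0s_1}\bigl(\1-\proj\Psi\bigr)
\end{equation}
\emph{is realized by a three-step LOCC protocol.}

The protocol needs one message from Alice to Bob and one reply. By Carath\'eodory's theorem
for cones, at most $d(d+1)/2$ of the weights in Eq.~\eqref{eq:cone} need be nonzero, which
bounds the number of Alice's first outcomes. For $d=2$, her outcome $J=\{0,1\}$ is the filter
of Ref.~\cite{WH}. The construction extends to the multipartite states
$\sum_js_j\ket j^{\otimes L}$ with the same $\beta^\ast$ (Supplemental Material, Sec.~IV).

\sectionprl{Optimality of the two-way strategy}We compare $\Omega_\lr$ first with
homogeneous strategies and then with arbitrary ones. A homogeneous strategy has
$R_{01}=(1-\beta)c$. If it is separable, Eq.~\eqref{eq:ppt} gives the known bound
$\beta\ge\beta^\ast$~\cite{ZHmes}. Every larger $\beta$ is obtained by mixing $\Omega_\lr$
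with $\1$. Thus \emph{every homogeneous separable strategy is a three-step LOCC strategy.}

Now let $\Omega\in\cT_\sep$ be any strategy, with $\beta=\beta(\Omega)$. For $i=0,1$ put
$\gamma_i=\sqrt{1-s_i^2}$ and $g_i=Pe_i/\gamma_i$. The $g_i$ are unit vectors with
$g_0^Tg_1=-c/(\gamma_0\gamma_1)$. With $g_\pm=g_0\pm g_1$, Eq.~\eqref{eq:Q} gives
\begin{align}
\re Q_{01}&=\frac{\gamma_0\gamma_1}{4}\bigl(g_+^TQg_+-g_-^TQg_-\bigr)\nonumber\\
&\ge-\frac{\beta}{2}(\gamma_0\gamma_1+c).\label{eq:polar}
\end{align}
By Eq.~\eqref{eq:ppt}, $c+\re Q_{01}\le\beta$. By the Cauchy--Schwarz inequality,
$c+\gamma_0\gamma_1\le1$. Hence
\begin{equation}\label{eq:bounds}
\frac{2c}{3}\le\beta_-:=\frac{2c}{2+c+\gamma_0\gamma_1}
\le\beta_\sep\le\beta_\lr\le\beta^\ast.
\end{equation}
In particular, the number of tests~\eqref{eq:N} used by $\Omega_\lr$ exceeds the separable
optimum by a factor
\begin{equation}\label{eq:2524}
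\frac{1-\beta_\sep}{1-\beta^\ast}\le\Bigl(1-\frac{2c}3\Bigr)(1+c)\le\frac{25}{24}.
\end{equation}

We say that $s$ has a \emph{flat tail} if $s_1=\dots=s_{d-1}$. In that case $Qs=0$ and
Eq.~\eqref{eq:Q} give
\begin{equation*}
\frac1{d-1}\sum_{j\ge1}Q_{0j}=-\frac{s_0Q_{00}}{(d-1)s_1}\ge-\beta c.
\end{equation*}
So $\re R_{0j}\ge(1-\beta)c$ for some $j\geq1$, and Eq.~\eqref{eq:ppt} yields
$\beta\ge\beta^\ast$. If the tail is not flat, a small change of the weights $\mu_J$ gives an
LOCC strategy with $\beta<\beta^\ast$ (Supplemental Material, Sec.~I). Therefore
\begin{equation}\label{eq:flat}
\beta_\sep=\beta^\ast\iff\beta_\lr=\beta^\ast\iff s_1=s_{d-1}.
\end{equation}
Two-qubit states and maximally entangled states are both special cases.

The lower bound $\beta_-$ is attained too. For $d\ge3$ we have
\begin{equation}\label{eq:equal}
\beta_\lr=\beta_\sep=\beta_-
\end{equation}
\emph{in a neighborhood of every Schmidt vector with $s_0=s_1>\sqrt3\,s_2$}
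(Supplemental Material, Sec.~I). For $d=10$ and $s=(2,2,1,\dots,1)/4$ this gives
$\beta_\lr=1/6$, while $\beta^\ast=1/5$. The constant $25/24$ is therefore sharp.

\sectionprl{Strategy using separable measurements}In every case solved so far,
$\beta_\lr=\beta_\sep$. We now give states for which this fails. Define
\begin{equation*}
\lambda=1-s_0^2,\quad\tau=\sum_{j\ge1}\frac{s_j}{s_0},\quad
V=\sum_{1\le i<j}(s_i-s_j)^2.
\end{equation*}
\emph{Let $d\ge3$, and fix a Schmidt vector with a flat tail and $\tau<1/\sqrt2$. Every
sufficiently close $s$ whose tail is not flat satisfies}
\begin{equation}\label{eq:gap}
\beta_\sep=\frac{2\lambda}{2\tau+\lambda+\sqrt{\lambda^2-4V}}<\beta_\lr<\beta^\ast.
\end{equation}
\emph{The same holds for the two-qutrit state}
\begin{equation}\label{eq:example}
\bigl(23\ket{00}+8\ket{11}+7\ket{22}\bigr)/\sqrt{642},
\end{equation}
\emph{for which $\beta_\sep=23/107$.} Since $\beta_\lr$ is defined through the closure of
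LOCC, the gap does not vanish as the number of rounds grows.

The proof has two parts, given in Secs.~II and III of the Supplemental Material. First we
construct an optimal separable strategy and show that every optimal one is rigid in two
ways. Each product vector it accepts is either of the form $u\otimes\bar u$, up to a scalar,
or has no $\ket0$ component on either side. It also rejects with certainty a state that
overlaps $\ket{00}$. Then we show that these two properties are incompatible for LOCC.
Gaps between LOCC and separable measurements are well known in state
discrimination~\cite{Bennett,Koashi}, and we use the method of stopping a protocol midway
that was developed there~\cite{Bennett,KKB}.

\sectionprl{Comparison}Since $2s_0s_1\le s_0^2+s_1^2$, we have
$\beta^\ast\le\beta_{\mathrm{prev}}$, with equality only if $s_0=s_1$. As the target
approaches a product state, $\beta_{\mathrm{prev}}\to1/3$ whereas $\beta^\ast\to0$, so one
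third of the tests is saved. The gain is not confined to weak entanglement. For $s_0^2=1/2$
and a flat tail, $\beta_{\mathrm{prev}}\to1/5$ and $\beta^\ast\to0$ as $d\to\infty$.
By Eq.~\eqref{eq:bounds}, LOCC approaches the efficiency of the global measurement
$\proj\Psi$ exactly when $s_0s_1\to0$. Table~\ref{tab} gives examples. As in
Ref.~\cite{WH}, the price is that Alice must keep her system coherent until Bob replies.

\begin{table}[t]
\caption{\label{tab}Second largest eigenvalues, from the closed formulas in the text. The
symbol $1^{\times m}$ stands for $m$ entries equal to $1$. In the last row, $\beta_\lr$ lies
strictly between its two neighbors.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$s\propto$&$\beta_{\mathrm{prev}}$&$\beta^\ast$&$\beta_\lr$&$\beta_\sep$\\
\hline
$(4,1,1)$&$17/53$&$2/11$&$2/11$&$2/11$\\
$(10,1^{\times100})$&$101/501$&$1/21$&$1/21$&$1/21$\\
$(2,2,1^{\times8})$&$1/5$&$1/5$&$1/6$&$1/6$\\
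$(23,8,7)$&$593/1877$&$92/413$&between&$23/107$
\end{tabular}
\end{ruledtabular}
\end{table}

\sectionprl{Conclusion}We have solved the homogeneous LOCC verification problem for all
bipartite pure states: three steps match every separable measurement. The resulting strategy
is within a sharp factor $25/24$ of the optimum over all separable strategies, and it attains
that optimum exactly for flat tails. Without homogeneity, LOCC and separable measurements are
equally efficient for all targets only when $d=2$. For each $d\ge3$, equality and strict
inequality both hold on open sets of states. We have not determined $\beta_\lr$ for every
state, and our proof gives no numerical lower bound on the gap in Eq.~\eqref{eq:gap}.
Whether $\beta_\lr$ is always reached in finitely many rounds also remains open.

\onecolumngrid
\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

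\begin{center}
\textbf{\large Supplemental Material}
\end{center}

Section~I constructs the inhomogeneous LOCC strategies needed for Eqs.~\eqref{eq:flat}
and~\eqref{eq:equal}. Section~II finds the optimal separable strategy in Eq.~\eqref{eq:gap},
and Sec.~III proves that LOCC cannot approach its efficiency. Section~IV treats more than
two parties.

\section*{I. Inhomogeneous strategies using two-way LOCC measurements}

\emph{Improving on $\beta^\ast$ when the tail is not flat.}
Suppose $s_{d-1}<s_1$. Let $\zeta=(1,\dots,1,-\sum_{j<d-1}s_j/s_{d-1})$, so that
$\zeta^Ts=0$. For $\eta>0$ put
\begin{equation}
R=ss^T+(\beta^\ast-\eta)P-2\eta\,\zeta\zeta^T=R^\ast+\eta\,(ss^T-I-2\zeta\zeta^T).
\end{equation}
Then $Rs=s$. In Eq.~\eqref{eq:decomp}, all singletons and all sets with $\pi_{s/s_0}(J)>0$
have strictly positive weight. The real span of the corresponding matrices $1_J1_J^T$
contains all diagonal matrices and, by Eq.~\eqref{eq:bern}, $ss^T$. It also contains
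$\zeta\zeta^T$. Indeed, $\pi_\zeta(J)$ vanishes unless $J\supseteq\{0,\dots,d-2\}$, and both
such sets have $\pi_{s/s_0}(J)>0$ because $0<s_{d-1}<s_0$. So for small $\eta$ the matrix $R$
has the form~\eqref{eq:cone}, and $\Omega[R]$ is a three-step LOCC strategy.

For distinct $i,j<d-1$ we have $R_{ij}\le\beta^\ast+\eta-2\eta$. For $i<j=d-1$ we have
$R^\ast_{ij}<\beta^\ast$, so $R_{ij}\le\beta^\ast-\eta$ for small $\eta$. Finally,
$R-ss^T\le(\beta^\ast-\eta)P$. Hence $\beta(\Omega[R])\le\beta^\ast-\eta$, which completes
the proof of Eq.~\eqref{eq:flat}.

\medskip
\emph{Attaining $\beta_-$.}
After Alice's outcome $z$, the parties may exchange roles in steps 2 and 3. The calculation
leading to Eq.~\eqref{eq:branch} then gives
\begin{equation}\label{eq:branch2}
\widehat{zz^T}+\sum_{i\ne j}\bra iM_z\ket i\,t_j^2\proj{ij}
=\widehat{zz^T}+\sum_{i\ne j}z_iz_j\frac{s_j}{s_i}\proj{ij}.
\end{equation}
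Let $R=ss^T+\beta_-\,g_-g_-^T/\|g_-\|^2$. Then $Rs=s$ and $\|R-ss^T\|=\beta_-$. Since
$g_+^Tg_-=0$, Eq.~\eqref{eq:polar} holds with equality for $\beta=\beta_-$, and so
$R_{01}=\beta_-$. Define
\begin{equation}
r_a=e_a+\frac{\gamma_a}{\gamma_0s_0+\gamma_1s_1}\sum_{j\ge2}s_je_j,\qquad a=0,1.
\end{equation}
We have $s=s_0r_0+s_1r_1$, and $g_-$ differs from
$e_0/\gamma_0-e_1/\gamma_1=r_0/\gamma_0-r_1/\gamma_1$ by a multiple of $s$. So the range of
$R$ lies in the span of $r_0$ and $r_1$. Comparing the upper left $2\times2$ blocks gives
\begin{equation}\label{eq:three}
R=\beta_-(r_0+r_1)(r_0+r_1)^T+\sum_{a=0,1}(R_{aa}-\beta_-)\,r_ar_a^T.
\end{equation}
If $R_{00},R_{11}>\beta_-$, this decomposition defines a three-outcome
measurement~\eqref{eq:M}. We finish the first outcome as in Eq.~\eqref{eq:branch} and the
other two as in Eq.~\eqref{eq:branch2}. We then average the whole protocol over the exchange
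of Alice and Bob. The result is a strategy $\widehat R+\sum_{i\ne j}w_{ij}\proj{ij}$ in
$\cT_\lr$, whose weights $w_{ij}$ depend continuously on $s$. Only the first term of
Eq.~\eqref{eq:three} involves both indices $0$ and $1$, so $w_{01}=w_{10}=\beta_-$ exactly.

At $s_0=s_1$ we have $\beta_-=2s_0^2/3$, $R_{00}=R_{11}=2\beta_-$, and $r_0+r_1=s/s_0$.
Consider a pair $\{i,j\}\ne\{0,1\}$. The first term of Eq.~\eqref{eq:three} is
$\frac23ss^T$ and contributes $(s_i^2+s_j^2)/3$ to $w_{ij}$. The other two terms have total
$(i,j)$ entry $s_is_j/3$ and contribute $(s_i^2+s_j^2)/6$. Thus
\begin{equation}
w_{ij}=\frac{s_i^2+s_j^2}{2}\le\frac{s_0^2+s_2^2}{2}<\beta_-
\qquad\text{if }s_0=s_1>\sqrt3\,s_2.
\end{equation}
These strict inequalities and $R_{00},R_{11}>\beta_-$ persist for nearby $s$. There the
strategy has second eigenvalue $\beta_-$, and Eq.~\eqref{eq:bounds} gives
Eq.~\eqref{eq:equal}.

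\section*{II. Optimal strategy using separable measurements}

\emph{Definitions.} Let $d\ge3$ and $\lambda^2>4V$, and let $b$ be the fraction in
Eq.~\eqref{eq:gap}. It is the smaller root of
\begin{equation}\label{eq:quad}
(\tau^2+\tau+d-1)\,b^2-(2\tau+\lambda)\,b+\lambda=0,
\end{equation}
whose discriminant is $\lambda^2-4[(d-1)\lambda-s_0^2\tau^2]=\lambda^2-4V$. Define
\begin{equation}
q=Pe_0,\quad h=q+b\,(-\tau,1,\dots,1),\quad n=bq-h,\quad
\xi=n-h-\frac{n_0-h_0}{s_0}\,s,\quad R^\circ=ss^T+\frac{hh^T}{h_0}.
\end{equation}
The vectors $q,h,n$ are orthogonal to $s$, and $\xi_0=0$. We have $h_0=\lambda-b\tau$ and
$\|h\|^2=\lambda-2b\tau+b^2(\tau^2+d-1)$, so Eq.~\eqref{eq:quad} says that $\|h\|^2=bh_0$.
It follows that
\begin{equation}\label{eq:facts}
\|R^\circ-ss^T\|=b,\qquad R^\circ_{0j}=b\ \ (j\ge1),\qquad n^Th=0,\qquad
bn_0=n^T(n+h)=\|n\|^2.
\end{equation}
We prove Eq.~\eqref{eq:gap} for every $s$ whose tail is not flat and which satisfies
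\begin{equation}\label{eq:cond}
\tau<\frac1{\sqrt2},\quad\lambda^2>4V,\quad b<\frac12,\quad h_0>0,\quad
\xi_j>0\ \ (j\ge1),\quad 0<R^\circ_{ij}<b\ \ (1\le i<j).
\end{equation}
For $j\ge1$ we have $n_j=(1-b)s_0s_j-b$. A tail that is not flat therefore gives $n\ne0$, and
then $n_0>0$ by Eq.~\eqref{eq:facts}.

\medskip
\emph{The conditions hold in the cases claimed.}
Take a flat tail with $\tau<1/\sqrt2$. Then $V=0$, $b=\beta^\ast\le1/3$, $n=0$, and $h=bq$.
Hence
\begin{equation}
h_0=b\lambda,\qquad\xi_j=\frac{bs_j}{s_0},\qquad
R^\circ_{ij}=s_1^2+\frac{bs_0^2}{d-1}=\frac{1+\tau}{d-1}\,b<b\qquad(1\le i<j).
\end{equation}
So the conditions~\eqref{eq:cond} hold there and, being strict, also in a neighborhood.
For the state~\eqref{eq:example} they follow from
\begin{gather*}
\tau=\frac{15}{23},\qquad\lambda=\frac{113}{642},\qquad
\sqrt{\lambda^2-4V}=\frac{101}{642},\qquad b=\frac{23}{107},\\
h=\frac{23}{642}(1,-2,-1),\qquad n=\frac{23}{107^2}(1,5,-9),\qquad
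\xi=\frac{(0,10,3)}{107},\qquad R^\circ_{12}=\frac{17}{107}.
\end{gather*}

\medskip
\emph{Construction.} For any real vector $z$, the operator
\begin{equation}\label{eq:sepblock}
\widehat{zz^T}+\sum_{i\ne j}|z_iz_j|\proj{ij}
\end{equation}
is separable. It is the average of $\proj\phi$ over independent uniform phases $\chi_j$,
where $\ket\phi=\sum_{i,j}\sgn(z_i)\sqrt{|z_iz_j|}\,\bar\chi_i\chi_j\ket{ij}$ is a product
vector.

The matrix $R^\circ$ is the Gram matrix of $d$ vectors in the real plane with positive inner
products. A rotation puts all of them in the first quadrant, so $R^\circ=zz^T+z'z'^T$ with
$z,z'$ entrywise nonnegative. Hence $\Omega[R^\circ]$ is separable. For its complement, note
that
\begin{equation}
I-R^\circ=\sum_{i<j}\frac{R^\circ_{ij}}{s_is_j}(s_je_i-s_ie_j)(s_je_i-s_ie_j)^T,
\end{equation}
since both sides have the same off-diagonal entries and annihilate $s$. Thus
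$\1-\Omega[R^\circ]$ is a sum of operators~\eqref{eq:sepblock} and of
$\sum_{i\ne j}(1-2R^\circ_{ij})\proj{ij}$, whose coefficients are positive. So
$\Omega[R^\circ]\in\cT_\sep$. By Eqs.~\eqref{eq:facts} and~\eqref{eq:cond}, it is a strategy
with second eigenvalue $b$.

\medskip
\emph{Optimality and rigidity.} We have $n+h=bPe_0$ and $n-h=P\xi$. For every Hermitian $Q$
with $Q=PQP$, this gives
\begin{equation}
n^TQn-h^TQh=\re\,(n-h)^TQ(n+h)=b\sum_{j\ge1}\xi_j\re Q_{0j}.
\end{equation}
Let $\Omega\in\cT_\sep$ be any strategy with $\beta(\Omega)\le b$. Apply the identity to
$Q=R-ss^T$ and to $hh^T/h_0$, and subtract:
\begin{equation}
n^TQn+\bigl(b\|h\|^2-h^TQh\bigr)=b\sum_{j\ge1}\xi_j\,(\re R_{0j}-b).
\end{equation}
By Eq.~\eqref{eq:Q}, both terms on the left are nonnegative. By Eq.~\eqref{eq:ppt}, every
term on the right is nonpositive. So all the terms vanish. With
$\ket{\hat n}=\sum_jn_j\ket{jj}$ we get $\bra{\hat n}\Omega\ket{\hat n}=n^TQn=0$, and using
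Eqs.~\eqref{eq:Q} and~\eqref{eq:ppt} once more,
\begin{equation}\label{eq:rigid}
\Omega\ket{\hat n}=0,\qquad w_{0j}=w_{j0}=\re R_{0j}=b\quad(j\ge1).
\end{equation}
In particular $\beta(\Omega)\ge w_{01}=b$. This proves $\beta_\sep=b$.

\section*{III. Limits of strategies using LOCC measurements}

We keep the assumptions of Sec.~II. The inequality $\beta_\lr<\beta^\ast$ was shown in
Sec.~I. The set of strategies in $\overline{\cT}_\lr$ is compact, so $\beta_\lr$ is attained.
To prove $\beta_\lr>b$, it thus suffices to show that no strategy
$\Omega\in\overline{\cT}_\lr$ satisfies Eq.~\eqref{eq:rigid}. Suppose that one does.
Fix $\theta$ with $\tau<\theta<1/\sqrt2$, and define the linear functional
\begin{equation}
f(A)=\theta s_0A_{00}-\sum_{j\ge1}s_jA_{jj},\qquad\text{so that}\quad
f(I)=s_0(\theta-\tau)>0.
\end{equation}
We write Bob's operators as $\bar B$, where the bar denotes entrywise complex conjugation.

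\medskip
\emph{Step 1: stopping the protocol.} This step adapts the pseudo-weak measurements of
Ref.~\cite{KKB}. Let $\cK$ be the set of pairs $(A\otimes\bar B,F)$ such that
\begin{enumerate}
\item[(a)] $A$ and $B$ are density matrices with $f(A)\ge0$ and $f(B)\ge0$;
\item[(b)] $f(A)f(B)=0$, or both $A$ and $B$ have rank one;
\item[(c)] $F$ is separable and $0\le F\le A\otimes\bar B$.
\end{enumerate}
This set is compact, and hence so is its convex hull. We claim that the convex hull contains
$(\1,T)/d^2$ for every $T\in\overline{\cT}_\lr$. By compactness, it is enough to consider
$T\in\cT_\lr$.

A finite LOCC protocol is a finite tree whose nodes carry nonzero positive operators
$A\otimes\bar B$, with $A=B=I$ at the root. The children of a node carry either
$A_k\otimes\bar B$ with $\sum_kA_k=A$, or $A\otimes\bar B_k$ with $\sum_kB_k=B$. By appending
local measurements whose results are ignored, we may assume that $A$ and $B$ have rank one at
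every leaf. At each node let $F$ be the sum of the operators at the accepting leaves of its
subtree. Then (c) holds at every node, and $F=T$ at the root.

We show by induction from the leaves that $(A\otimes\bar B,F)$ lies in the convex cone
generated by $\cK$ whenever $f(A)>0$ and $f(B)>0$. At a leaf this is immediate. At another
node, say one where Alice measures, put $\kappa_k=\max\{0,-f(A_k)\}/f(A)$. Then
\begin{equation}
\Bigl(1+\sum_k\kappa_k\Bigr)(A\otimes\bar B,\,F)
=\sum_k\bigl((A_k+\kappa_kA)\otimes\bar B,\ F_k+\kappa_kF\bigr).
\end{equation}
If $f(A_k)>0$, then $\kappa_k=0$ and the induction hypothesis covers the $k$th term.
Otherwise $f(A_k+\kappa_kA)=0$, and the term is a multiple of an element of $\cK$.
This completes the induction. At the root, taking the trace of the first component shows that
the coefficients sum to $d^2$, which proves the claim.

Applying the claim to $\Omega$, we obtain finite decompositions
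\begin{equation}\label{eq:stop}
\1=\sum_kA_k\otimes\bar B_k,\qquad\Omega=\sum_kF_k,
\end{equation}
in which each pair $(A_k\otimes\bar B_k,F_k)$ is a positive multiple of an element of $\cK$.
The positive operators $A_k\otimes\bar B_k-F_k$ sum to $\1-\Omega$, which annihilates
$\ket\Psi$. The positive operators $F_k$ sum to $\Omega$, which annihilates $\ket{\hat n}$.
Therefore
\begin{equation}\label{eq:node}
(A_k\otimes\bar B_k)\ket\Psi=F_k\ket\Psi,\qquad
\bra{\hat n}A_k\otimes\bar B_k\ket\Psi=0.
\end{equation}

\medskip
\emph{Step 2: a commutation relation.} Write each $F_k$ as a sum of operators
$uu^\dagger\otimes\overline{vv^\dagger}$ with $u,v\ne0$. Summing over all such terms for all
$k$, Eq.~\eqref{eq:rigid} gives
\begin{equation}
\sum|u_0v_j-u_jv_0|^2=w_{0j}+w_{j0}-2\re R_{0j}=0\qquad(j\ge1).
\end{equation}
So in each term, either $v$ is a multiple of $u$ or $u_0=v_0=0$.

Identify the vector $\sum_{i,j}C_{ij}\ket{ij}$ with the matrix $C$, so that $\ket\Psi$
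becomes $S=\diag(s_j)$. The first equation in~\eqref{eq:node} then reads
\begin{equation}
A_kSB_k=\sum(u^\dagger Sv)\,uv^\dagger,
\end{equation}
where the sum runs over the terms of $F_k$. Each summand is either Hermitian or has vanishing
zeroth row and column. Hence $(A_kSB_k-B_kSA_k)e_0=0$. In terms of
$\tilde A_k=S^{1/2}A_kS^{1/2}$ and $\tilde B_k=S^{1/2}B_kS^{1/2}$, this is
\begin{equation}\label{eq:comm}
\tilde A_k\tilde B_ke_0=\tilde B_k\tilde A_ke_0.
\end{equation}

\medskip
\emph{Step 3: the stopped operators are block diagonal.} By (a) we can write
\begin{equation}
\tilde A_k=\alpha_k\begin{pmatrix}1&x_k^\dagger\\x_k&X_k\end{pmatrix},\qquad
\tilde B_k=\alpha'_k\begin{pmatrix}1&y_k^\dagger\\y_k&Y_k\end{pmatrix},
\end{equation}
where $\alpha_k,\alpha_k'>0$ and $X_k,Y_k$ are positive semidefinite with trace at most
$\theta$. Equation~\eqref{eq:comm} gives $x_k+X_ky_k=y_k+Y_kx_k$, so
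$\|x_k-y_k\|\le\theta(\|x_k\|+\|y_k\|)$. It follows that
\begin{equation}\label{eq:align}
2\re y_k^\dagger x_k=\|x_k\|^2+\|y_k\|^2-\|x_k-y_k\|^2
\ge(1-2\theta^2)\bigl(\|x_k\|^2+\|y_k\|^2\bigr).
\end{equation}
On the other hand, Eq.~\eqref{eq:stop} gives
\begin{equation}
\sum_k\alpha_k\alpha_k'\,y_k^\dagger x_k
=\sum_{j\ge1}s_0s_j\sum_k\bra{jj}A_k\otimes\bar B_k\ket{00}
=\sum_{j\ge1}s_0s_j\langle jj\vert00\rangle=0.
\end{equation}
Since $2\theta^2<1$, Eq.~\eqref{eq:align} forces $x_k=y_k=0$ for every $k$.

\medskip
\emph{Step 4: the contradiction.} If $A_k$ and $B_k$ both had rank one, Step 3 would make
$A_k\otimes\bar B_k$ a positive multiple of $\proj{00}$. This contradicts the second equation
in~\eqref{eq:node}, because $n_0s_0>0$. By (b), therefore, $f(A_k)f(B_k)=0$ for every $k$.
Applying $f\otimes f$ to the first equation in~\eqref{eq:stop} now gives
\begin{equation}
0=\sum_kf(A_k)f(B_k)=f(I)^2>0,
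\end{equation}
which is impossible. This completes the proof of Eq.~\eqref{eq:gap}.

\section*{IV. Strategy for more than two parties}

Consider the GHZ-like state $\sum_js_j\ket j^{\otimes L}$, whose verification by adaptive
projective measurements was studied in Ref.~\cite{LHZghz}. Alice performs her first
measurement with the weights $\mu_J$ of Eq.~\eqref{eq:decomp} and announces $J$. Each other
party measures the projector $\sum_{j\in J}\proj j$ and announces the result. If all of them
find their system inside $J$, each party $r=2,\dots,L$ acts as Bob, with independent phases
$\chi^{(r)}$. Alice then tests for the state
$\sum_{j\in J}t_j\prod_r\bar\chi^{(r)}_j\ket j$.

Apply the averaging rule above Eq.~\eqref{eq:branch} to each $r$. The matrix element between
two strings in $J^L$ survives only if the strings are equal or both are constant, and then it
equals $\mu_J$. The strategy is therefore
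\begin{equation}
\sum_{i,j}R^\ast_{ij}\bigl(\ket i\bra j\bigr)^{\otimes L}
+\sum_{\mathbf i\ \text{nonconstant}}w_{\mathbf i}\proj{\mathbf i},\qquad
w_{\mathbf i}=\sum_{J:\ \mathbf i\in J^L}\mu_J.
\end{equation}
If $\mathbf i$ contains two different symbols $i$ and $j$, then
$w_{\mathbf i}\le R^\ast_{ij}\le\beta^\ast$.

If some party finds its system outside $J$, everyone measures in the standard basis. For a
nonconstant string $\mathbf i$ with Alice's symbol $i_1$, this event has measurement operator
$a_{\mathbf i}\proj{\mathbf i}$, where
\begin{equation}
a_{\mathbf i}=\sum_{J\ni i_1,\ \mathbf i\notin J^L}\mu_J\frac{s^T1_J}{s_{i_1}}
\ge R^\ast_{i_1i_1}-w_{\mathbf i}>\beta^\ast-w_{\mathbf i}.
\end{equation}
Constant strings do not occur in this event. Accepting $\mathbf i$ with probability
$(\beta^\ast-w_{\mathbf i})/a_{\mathbf i}$ gives a homogeneous strategy with second
eigenvalue $\beta^\ast$. It is optimal among homogeneous separable strategies. Indeed,
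grouping parties $2,\dots,L$ and compressing to the Schmidt supports turns any such strategy
into a bipartite one with the same second eigenvalue.

\end{document}
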